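\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\myor}{\mathbin{\mathtt{or}}}
\newcommand{\ite}[3]{\mathtt{if}\;#1\;\mathtt{then}\;#2\;\mathtt{else}\;#3}
\newcommand{\true}{\mathtt{tt}}
\newcommand{\false}{\mathtt{ff}}
\newcommand{\fst}{\mathtt{fst}}
\newcommand{\snd}{\mathtt{snd}}
\newcommand{\Bool}{\mathtt{Bool}}
\newcommand{\Rew}{\mathtt{Rew}}
\newcommand{\Unit}{\mathtt{Unit}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ops}{\mathrm{Op}_{\mathrm{s}}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\B}{\mathbb{B}}

\title{Selection Adequacy by an Exchange Argument}
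\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A program that makes choices and collects rewards can be read in two ways.
Operationally, it is a game, to be played with the first optimal strategy.
Denotationally, it is an element of a selection monad, and its choices are
resolved one at a time. The adequacy theorem of Abadi and Plotkin says that the
two readings agree, at all types, with or without probabilistic choice.

We give a short, self-contained proof of this theorem. Instead of calculating
the optimal strategy, we show by an exchange argument that its relevant parts
are optimal. One induction along program execution then handles both languages,
every auxiliary monad, and every reward continuation. Full abstraction at base
types follows quickly, as does equational completeness at base types for the
language without probability.
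\end{abstract}

\section{Introduction}

Programming with decision-making abstractions, as in SmartChoices~\cite{CCD},
means listing the alternatives open to a program and saying what each is worth.
Choosing among them is left to the implementation. Abadi and
Plotkin~\cite{AP21,AP23} gave a semantic account of this style, using a
higher-order language with a choice construct $M \myor N$ and a construct
$r\cdot M$ that earns reward $r$ and continues as $M$. A second language adds
probabilistic choice $M +_p N$. For example, consider the program
\[
\ite{(\true \myor \false)}{\bigl((4\cdot\true) +_{1/2} \false\bigr)}
{\bigl((2\cdot\false) \myor (1\cdot\true)\bigr)}.
\]
Their two semantics treat it as follows.
\begin{itemize}
\item The \emph{selection operational semantics} lists all strategies in
lexicographic order. Here there are three, with expected rewards $2$, $2$,
and~$1$. It runs the first of those with the greatest expected reward. The rule
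for ties matters, since the two optimal strategies return different results.
\item The \emph{denotational semantics} never mentions strategies. Each choice
receives a reward continuation, which says what the rest of the program makes
of each possible result, and uses it to compare two alternatives. The selection
monad supplies these continuations compositionally.
\end{itemize}
The \emph{selection adequacy theorem}~\cite[Theorems 4.6 and 5.10]{AP23} states
that the denotation of a program, at the zero continuation, is the denotation
of its operational outcome.

The original proof, the only one we know, has three stages. It first turns
programs into effect values, relying on an equational theory and on the theory
of algebraic operations for the selection monad. It next calculates the optimal
strategy of an effect value. This takes one lemma on $\mathrm{argmax}$ over
ordered sums and another on $\mathrm{argmax}$ over lexicographic products, and
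gives a local characterization of the operational semantics for each language.
Finally, again for each language, it matches that characterization with the
denotational semantics.

Our observation is that the optimal strategy need not be calculated. It exists
because there are finitely many strategies. Say that one strategy \emph{beats}
another if it earns more, or earns the same and comes earlier. If a relevant
part of a strategy can be beaten, then exchanging that part beats the whole. So
the relevant parts of the best strategy are best. This one fact, applied to
programs directly, does the work of both $\mathrm{argmax}$ lemmas and both
local characterizations. On the denotational side we need just one identity,
which says that sequencing preserves the comparison made by a choice.

Exchange arguments are the textbook justification of Bellman's principle of
optimality~\cite{Bel57,CLRS}; we apply one to an order that includes the rule
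for ties. The link between selection functions and backward induction is due to
Escard\'o and Oliva~\cite{EO10}. Brede and Botta~\cite{BB21} verify a monadic
form of backward induction for sequential decision problems. Our treatment of
transitions follows Plotkin and Power~\cite{PP01}, and termination is proved by
Tait's method~\cite{Tai67}. More recently, Plotkin and Xie~\cite{PX25} proved
adequacy for programmer-defined selection, and Bond and New~\cite{BN26} did so
for operational semantics derived from algebraic theories. The operational
semantics in those two works are not defined by optimizing over strategies.

Section~\ref{sec:monad} presents the selection monad. Section~\ref{sec:lang}
presents the languages and proves adequacy (Theorem~\ref{thm:ad}). Most of
these two sections consists of definitions, which are those of~\cite{AP23}. No
result of that paper is assumed. Section~\ref{sec:fa}, which is not needed for
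adequacy, derives full abstraction and completeness (Theorems~\ref{thm:fa}
and~\ref{thm:comp}).

\section{The selection monad and algebraic operations}\label{sec:monad}

We treat the two languages together. For the language without probability, omit
everything that concerns $+_p$.

\subsection{Rewards and additional effects}

Fix a commutative monoid $(R,+,0)$ of \emph{rewards}. A \emph{module} is a set
with operations $r\cdot(-)$, for $r\in R$, and $+_p$, for $p\in[0,1]$, such that
\begin{gather*}
0\cdot x = x \qquad r\cdot(s\cdot x) = (r+s)\cdot x \qquad
r\cdot(x +_p y) = r\cdot x +_p r\cdot y\\
x +_1 y = x \qquad x +_p x = x \qquad x +_p y = y +_{1-p} x\\
(x +_p y) +_q z = x +_{pq} \bigl(y +_{(1-p)q/(1-pq)} z\bigr) \quad (p,q<1).
\end{gather*}
We write $W(X)$ for the free module on $X$. Without probability it is
$R\times X$, and with probability it is the set of finite distributions on
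$R\times X$. The generator corresponding to $x$ is $\tuple{0,x}$.

We assume that $R$ is itself a module, with $r\cdot s=r+s$. We also assume that
$R$ is totally ordered, and that $+$ and the $+_p$ with $0<p<1$ are strictly
increasing in each argument.

The \emph{basic operations} are the module operations and the unary identity.
Call the second argument of $+_1$ and the first argument of $+_0$ \emph{idle}.
In any module, a basic operation ignores an idle argument. On $R$, it is
strictly increasing in every argument that is not idle.

An \emph{auxiliary monad} is a monad $T$ on sets, with unit $\eta$,
multiplication $\mu$, and Kleisli extension $(-)^\dagger$, together with a
$T$-algebra $\alpha\colon T(R)\to R$. Each $T(X)$ is required to be a module,
and $\alpha$ and all the maps $k^\dagger$ are required to be homomorphisms.
With probability, these are the assumptions of~\cite[Section 5.4]{AP23}.
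Without probability, that paper takes $T=W$ and $\alpha\tuple{r,s}=r+s$, which
satisfy them. We fix any auxiliary monad.

A \emph{reward continuation} $\gamma\colon X\to R$ gives each element of $T(X)$
a \emph{score}, by the map
\[
\gamma^\sharp = \alpha\circ T(\gamma)\colon T(X)\to R.
\]
This is a homomorphism, since $T(\gamma)=(\eta\circ\gamma)^\dagger$, and
$\gamma^\sharp\circ\eta=\gamma$. For $k\colon X\to T(Y)$ and
$\gamma\colon Y\to R$, naturality of $\mu$ and the law
$\alpha\circ\mu=\alpha\circ T(\alpha)$ give
\begin{equation}\label{eq:score}
\gamma^\sharp\circ k^\dagger
= \alpha\circ\mu\circ T(T(\gamma)\circ k)
= (\gamma^\sharp\circ k)^\sharp .
\end{equation}

\subsection{The selection monad}

The selection monad over $T$~\cite{EO17} is $S(X)=(X\to R)\to T(X)$. For
$F\in S(X)$ and $f\colon X\to S(Y)$, its unit and sequencing are given by
\[
\ret(x)\gamma=\eta(x), \qquad
(F\bind f)\gamma = k^\dagger\bigl(F(\gamma^\sharp\circ k)\bigr)
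\quad\text{where } k(x)=f(x)\gamma .
\]
The only monad law of $S$ that we use is the \emph{unit law}
$\ret(x)\bind f=f(x)$, which is immediate. Basic operations act on $S(X)$
pointwise, and choice is defined by
\begin{equation}\label{eq:or}
(F_1\myor F_2)\gamma=
\begin{cases}
F_1\gamma & \text{if } \gamma^\sharp(F_1\gamma)\geq\gamma^\sharp(F_2\gamma),\\
F_2\gamma & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:bind}
If $o$ is a basic operation or $\myor$, then
\[
o(F_1,\dots,F_n)\bind f=o(F_1\bind f,\dots,F_n\bind f).
\]
\end{lem}
\begin{proof}
Fix $\gamma$, and put $k(x)=f(x)\gamma$ and $\delta=\gamma^\sharp\circ k$. Then
$(F\bind f)\gamma=k^\dagger(F\delta)$ for every $F$. For basic $o$ the claim
holds because $k^\dagger$ is a homomorphism. For $\myor$,
Equation~\eqref{eq:score} gives
$\gamma^\sharp(k^\dagger(F_i\delta))=\delta^\sharp(F_i\delta)$. So the two
sides make the same comparison, and return $k^\dagger(F_i\delta)$ for the
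same~$i$.
\end{proof}

\section{A language of choices, rewards, and probabilities}\label{sec:lang}

\subsection{Syntax}

We are given base types $b$, each with a nonempty set $\den{b}$ and a subset of
\emph{constants} $c$. (Distinct constants of a type have distinct denotations
in~\cite{AP23}, so we identify a constant with its denotation.) The base types
include $\Bool$, whose set $\B=\{\true,\false\}$ consists of constants, and
$\Rew$, whose set is $R$ and has $0$ among its constants. We are also given
first-order function symbols $f$, denoting functions $\den{f}$ that take
constants to constants. These include equality tests and the addition of
rewards. Types and terms are:
\begin{align*}
\sigma &::= b\mid\Unit\mid\sigma\times\sigma\mid\sigma\to\sigma\\
M &::= x\mid c\mid\ast\mid f(M_1,\dots,M_m)\mid\ite{L}{M}{N}
   \mid\tuple{M,N}\mid\fst(M)\mid\snd(M)\\
  &\qquad\mid\lambda x{:}\sigma.\,M\mid MN\mid N\cdot M\mid M+_pN\mid M\myor N .
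\end{align*}
Typing is as usual. In $N\cdot M$, the term $N$ has type $\Rew$ and the whole
has the type of $M$. In $M+_pN$ and $M\myor N$, both branches have the type of
the whole. A \emph{program} is a closed well-typed term.

\subsection{Operational semantics}

\emph{Values} and \emph{frames} are the closed expressions of the forms
\begin{align*}
V &::= c\mid\ast\mid\tuple{V,V'}\mid\lambda x{:}\sigma.\,M\\
K &::= f(c_1,\dots,c_{j-1},[\;],M_{j+1},\dots,M_m)\mid\ite{[\;]}{M}{N}\\
  &\qquad\mid\tuple{[\;],N}\mid\tuple{V,[\;]}\mid\fst([\;])\mid\snd([\;])
   \mid[\;]N\mid V[\;]\mid[\;]\cdot M .
\end{align*}
We write $\Val_\sigma$ for the set of values of type $\sigma$. A transition
$M\xrightarrow{o}(M_1,\dots,M_n)$ is labeled by a basic operation or by
$\myor$, and the $M_i$ are the \emph{successors} of $M$. Leaving out identity
labels, the rules for redexes are:
\begin{gather*}
f(c_1,\dots,c_m)\to\den{f}(c_1,\dots,c_m) \qquad
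(\lambda x{:}\sigma.\,M)V\to M[V/x]\\
\ite{\true}{M}{N}\to M \qquad \ite{\false}{M}{N}\to N\\
\fst\tuple{V,V'}\to V \qquad \snd\tuple{V,V'}\to V'\\
c\cdot M\xrightarrow{c\cdot(-)}M \qquad
M+_pN\xrightarrow{+_p}(M,N) \qquad
M\myor N\xrightarrow{\myor}(M,N).
\end{gather*}
There is one further rule: if $M\xrightarrow{o}(M_1,\dots,M_n)$ then
$K[M]\xrightarrow{o}(K[M_1],\dots,K[M_n])$. Values have no transition. Every
other program has exactly one, and its successors have the same type as it.
Each program therefore unfolds into a tree.

\begin{lem}\label{lem:ter}
The tree of every program is finite.
\end{lem}
\begin{proof}
We define \emph{good} values, and sets $C_\sigma$ of programs, by induction on
types. Constants and $\ast$ are good. A pair is good if its components are. An
abstraction $\lambda x{:}\sigma.\,M$ of type $\sigma\to\tau$ is good if
$M[V/x]\in C_\tau$ for all good $V:\sigma$. The set $C_\sigma$ is the least one
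containing the good values of type $\sigma$ and every non-value whose
successors it contains. Its members have finite trees. By induction on
membership of $C_\sigma$, the rule for frames gives:
\begin{quote}
$(\ast)$\quad if $M\in C_\sigma$, and $K[V]\in C_\tau$ for all good $V:\sigma$,
then $K[M]\in C_\tau$.
\end{quote}
We show, by induction on typing, that every closed instance of a term by good
values lies in $C$. Variables, constants, and $\ast$ yield good values. So do
abstractions, by the induction hypothesis. For any other term, the immediate
subterms of the instance lie in $C$. Using $(\ast)$ from left to right, we may
assume that those evaluated by frames are good values. The instance is then a
good pair or a redex. Each successor of such a redex is a constant, an
immediate subterm, a component of a good pair, or the body of a good
abstraction instantiated with a good value. All of these lie in $C$.
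\end{proof}

The \emph{strategies} $s$ for $M:\sigma$ and their \emph{outcomes}
$\Out(s)\in W(\Val_\sigma)$ are defined by recursion on the tree of $M$. Below,
$s_i$ ranges over the strategies for $M_i$, and is called a \emph{part} of $s$.
\begin{itemize}
\item A value $V$ has just one strategy, with outcome $\tuple{0,V}$.
\item If $M\xrightarrow{o}(M_1,\dots,M_n)$ with $o$ basic, a strategy is a
tuple $s=(s_1,\dots,s_n)$. Its outcome is $o(\Out(s_1),\dots,\Out(s_n))$.
\item If $M\xrightarrow{\myor}(M_1,M_2)$, a strategy is a pair $s=(i,s_i)$ with
$i\in\{1,2\}$. Its outcome is $\Out(s_i)$.
\end{itemize}
Ordered lexicographically, the strategies for $M$ form a finite nonempty total
order. The \emph{expected reward} $\Ex\colon W(\Val_\sigma)\to R$ is the
homomorphism sending every generator to $0$. The selection operational
semantics is
\[
\Ops(M)=\Out(s),\quad\text{where $s$ is the least strategy maximizing
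$\Ex(\Out(s))$.}
\]
In~\cite{AP23}, strategies are defined on the effect value of $M$, which is the
tree of $M$ with the identity transitions removed. Those transitions do not
affect the strategies, their order, or their outcomes, so the two definitions
agree.

\subsection{Denotational semantics}

Put $\den{\Unit}=\{\ast\}$,
$\den{\sigma\times\tau}=\den{\sigma}\times\den{\tau}$, and
$\den{\sigma\to\tau}=\den{\sigma}\to S(\den{\tau})$. In an environment $\rho$,
a term $M:\sigma$ denotes an element $\den{M}_\rho$ of $S(\den{\sigma})$,
following Moggi~\cite{Mog89}. Writing $a\leftarrow F;\,G$ for
$F\bind\lambda a.\,G$, and omitting $\rho$ where possible, the clauses are:
\begin{align*}
\den{x}_\rho &= \ret(\rho(x)) \qquad \den{c}=\ret(c) \qquad
   \den{\ast}=\ret(\ast)\\
\den{\lambda x{:}\sigma.\,M}_\rho
   &= \ret(\lambda a.\,\den{M}_{\rho[x\mapsto a]})\\
\den{f(M_1,\dots,M_m)} &= a_1\leftarrow\den{M_1};\;\dots;\;
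   a_m\leftarrow\den{M_m};\;\ret(\den{f}(a_1,\dots,a_m))\\
\den{\ite{L}{M}{N}} &= a\leftarrow\den{L};\;
   (\den{M}\text{ if $a=\true$, else }\den{N})\\
\den{MN} &= g\leftarrow\den{M};\;a\leftarrow\den{N};\;g(a)\\
\den{N\cdot M} &= r\leftarrow\den{N};\;r\cdot\den{M}\\
\den{M+_pN} &= \den{M}+_p\den{N} \qquad \den{M\myor N}=\den{M}\myor\den{N}.
\end{align*}
Pairing and the projections are treated like function symbols. By the unit law,
$\den{V}=\ret(|V|)$ for each value $V$, where $|c|=c$, $|{\ast}|=\ast$,
$|\tuple{V,V'}|=(|V|,|V'|)$, and
$|\lambda x{:}\sigma.\,M|=\lambda a.\,\den{M}_{[x\mapsto a]}$. A structural
induction on $M$ then gives the substitution property
$\den{M[V/x]}_\rho=\den{M}_{\rho[x\mapsto|V|]}$.

\begin{lem}\label{lem:step}
If $M\xrightarrow{o}(M_1,\dots,M_n)$ then
$\den{M}=o(\den{M_1},\dots,\den{M_n})$.
\end{lem}
\begin{proof}
We use induction on the derivation of the transition. For a redex, apply the
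unit law to the corresponding clause, using the substitution property in the
case of application. In a frame $K$, everything evaluated before the hole is a
value. So the unit law gives $\den{K[L]}=\den{L}\bind g$ for all $L$, with $g$
depending only on $K$. The rule for frames now follows from the induction
hypothesis and Lemma~\ref{lem:bind}.
\end{proof}

\subsection{Adequacy}

Outcomes are interpreted by the homomorphism
$\den{-}_T\colon W(\Val_\sigma)\to T(\den{\sigma})$ that sends each generator
$\tuple{0,V}$ to $\eta(|V|)$. We abbreviate $\den{\Out(s)}_T$ to $u(s)$.

Fix $\gamma\colon\den{\sigma}\to R$. The \emph{payoff} of a strategy $s$ is
$\gamma^\sharp(u(s))$. Among the strategies for a program, $t$ \emph{beats} $s$
if it has a greater payoff, or has the same payoff and $t<s$. This is a strict
total order on a finite nonempty set, so one strategy beats all the others. We
call it the \emph{$\gamma$-best} strategy.

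\begin{lem}[Exchange]\label{lem:ex}
Every part of a $\gamma$-best strategy is $\gamma$-best, unless it occupies an
idle argument.
\end{lem}
\begin{proof}
Let $s_i$ be a part of $s$ that is not in an idle argument, and suppose that
$t_i$ beats $s_i$. Let $t$ be $s$ with $t_i$ in place of $s_i$. We show that
$t$ beats $s$.

At a choice, the payoff of $s$ is that of its part. At a basic operation $o$,
it is $o$ applied to the payoffs of its parts, because
$\gamma^\sharp\circ\den{-}_T$ is a homomorphism. In both cases it is a strictly
increasing function of the payoff of $s_i$. So if $t_i$ has a greater payoff
than $s_i$, then $t$ has a greater payoff than $s$. Otherwise $t_i$ and $s_i$
have equal payoffs and $t_i<s_i$. Then $t$ and $s$ have equal payoffs, and
$t<s$ lexicographically.
\end{proof}

\begin{thm}[Selection adequacy]\label{thm:ad}
Let $M:\sigma$ be a program, let $\gamma\colon\den{\sigma}\to R$, and let $s$
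be the $\gamma$-best strategy for $M$. Then $\den{M}\gamma=u(s)$. In
particular,
\[
\den{M}(0)=\den{\Ops(M)}_T .
\]
\end{thm}
\begin{proof}
We use induction on the tree of $M$. If $M$ is a value $V$, both
$\den{M}\gamma$ and $u(s)$ are $\eta(|V|)$. Otherwise
$M\xrightarrow{o}(M_1,\dots,M_n)$. Let $t_i$ be the $\gamma$-best strategy for
$M_i$, so that $u(t_i)=\den{M_i}\gamma$ by the induction hypothesis. By
Lemma~\ref{lem:step}, it suffices to show that
$u(s)=o(\den{M_1},\dots,\den{M_n})\gamma$.

Suppose that $o$ is basic. By Lemma~\ref{lem:ex}, $s$ agrees with
$(t_1,\dots,t_n)$ except in an idle argument, which $o$ ignores. So
$u(s)=o(u(t_1),\dots,u(t_n))=o(\den{M_1}\gamma,\dots,\den{M_n}\gamma)$, as
required.

Suppose that $o$ is $\myor$. By Lemma~\ref{lem:ex}, $s$ is either $(1,t_1)$ or
$(2,t_2)$, and $u(s)$ is accordingly $\den{M_1}\gamma$ or $\den{M_2}\gamma$.
The first beats the second exactly when
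$\gamma^\sharp(\den{M_1}\gamma)\geq\gamma^\sharp(\den{M_2}\gamma)$. This is the
comparison made in Equation~\eqref{eq:or}, so
$u(s)=(\den{M_1}\myor\den{M_2})\gamma$.

Finally, the homomorphisms $0^\sharp\circ\den{-}_T$ and $\Ex$ both send
generators to $0$, and so are equal. The $0$-best strategy is therefore the one
that defines $\Ops(M)$.
\end{proof}

The displayed equation is Theorem~4.6 of~\cite{AP23} in the case without
probability, and Theorem~5.10 in the case with probability. The exception in
Lemma~\ref{lem:ex} is needed. In a branch taken with probability zero, the best
strategy follows the least strategy for that branch, which need not be the best
one. The outcome is unaffected.

\section{Full abstraction and program equivalences}\label{sec:fa}

\subsection{Full abstraction}

The \emph{observation} of a boolean program $M$ is
$\Ob(M)=\den{\Ops(M)}_T\in T(\B)$. When $T=W$ this is just $\Ops(M)$. Programs
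$M,N:\sigma$ are \emph{observationally equivalent}, written $M\approx N$, if
$\Ob(C[M])=\Ob(C[N])$ for every context $C$ that turns programs of type
$\sigma$ into boolean programs. Theorem~\ref{thm:ad} gives
$\Ob(M)=\den{M}(0)$. So, by compositionality, $\den{M}=\den{N}$ implies
$M\approx N$.

For the converse we use contexts that look up a reward in a finite table, as
in~\cite{AP23}. Having adequacy at every continuation lets us analyze them
without a further induction on programs. Call $\gamma\colon X\to R$
\emph{definable} if all its values are constants. For any $\gamma$, put
\[
\kappa_\gamma=(\lambda x.\,\gamma(x)\cdot\eta(x))^\dagger\colon T(X)\to T(X).
\]

\begin{lem}\label{lem:test}
Suppose that $M\approx N$ at a base type $b$. For all definable
$\gamma\colon\den{b}\to R$ and all $h\colon\den{b}\to\B$, we have
$T(h)(\kappa_\gamma(\den{M}\gamma))=T(h)(\kappa_\gamma(\den{N}\gamma))$.
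\end{lem}
\begin{proof}
Let $U$ be the finite set of constants at the leaves of the trees of $M$ and
$N$. Using equality tests and conditionals, write a value $P:b\to\Bool$ such
that $|P|(c)=\gamma(c)\cdot\ret(h(c))$ for $c\in U$. Put $k(a)=|P|(a)(0)$ and
$\delta=0^\sharp\circ k$. Then
\[
\Ob(PM)=(\den{M}\bind|P|)(0)=k^\dagger(\den{M}\delta).
\]
For $c\in U$ we have $k(c)=\gamma(c)\cdot\eta(h(c))$ and
$\delta(c)=\gamma(c)$. Hence, on the submodule $A$ generated by $\eta(U)$, the
homomorphism $k^\dagger$ agrees with $T(h)\circ\kappa_\gamma$, and
$\delta^\sharp$ agrees with $\gamma^\sharp$. Now $u(s)\in A$ for every strategy
$s$ for $M$. So the $\delta$-best and $\gamma$-best strategies coincide, and
Theorem~\ref{thm:ad} gives $\den{M}\delta=\den{M}\gamma\in A$. Thus
$\Ob(PM)=T(h)(\kappa_\gamma(\den{M}\gamma))$. The same holds for $N$, and
$\Ob(PM)=\Ob(PN)$.
\end{proof}

The next theorem is Theorem~5.14 of~\cite{AP23}, with the same hypotheses.

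\begin{thm}[Full abstraction]\label{thm:fa}
Suppose that every reward is a constant, that every $\kappa_\gamma$ is
injective, and that, for every $X$, the maps $T(h)$ with $h\colon X\to\B$ are
jointly injective. Then programs $M,N$ of base type satisfy $M\approx N$ if and
only if $\den{M}=\den{N}$.
\end{thm}
\begin{proof}
One direction was noted above. For the other, every $\gamma$ is definable, so
Lemma~\ref{lem:test} and the two injectivity hypotheses give
$\den{M}\gamma=\den{N}\gamma$.
\end{proof}

Three probabilistic monads are considered in~\cite{AP23}. Their elements are,
respectively, distributions on $R\times X$; distributions on $X$ with an
expected reward for each point of the support; and distributions on $X$ with
one overall expected reward. In each, $\kappa_\gamma$ adds $\gamma$, or its
mean, to the recorded rewards, and is injective because $+$ is cancellative. If
$h$ is the indicator function of $x$, then $T(h)$ retains everything recorded
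about $x$, as well as the overall reward in the third case. So all three monads
satisfy the two injectivity hypotheses.

\subsection{Program equivalences}

We now drop probability and take $T=W$. As in~\cite{AP23}, we assume only that
some reward constant is nonzero. Write $\vdash M=N$ for the least congruence on
programs that contains $M=o(M_1,\dots,M_n)$ for each transition, together with
the following equations, in which $r$ and $s$ are constants:
\begin{gather*}
(L\myor M)\myor N=L\myor(M\myor N) \qquad 0\cdot M=M \qquad
r\cdot(s\cdot M)=(r+s)\cdot M\\
r\cdot(M\myor N)=r\cdot M\myor r\cdot N \qquad
r\cdot M\myor s\cdot M=\max(r,s)\cdot M\\
r\cdot M\myor N\myor s\cdot M=r\cdot M\myor N \quad(r\geq s)\\
r\cdot M\myor N\myor s\cdot M=N\myor s\cdot M \quad(r<s).
\end{gather*}
These equations are sound. Lemma~\ref{lem:step} covers the transitions, and the
two action laws hold pointwise. At a fixed $\gamma$, an iterated choice returns
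its first argument of greatest score, however it is bracketed. Adding a reward
preserves comparisons of scores. Finally, the scores of $r\cdot M$ and
$s\cdot M$ compare as $r$ and $s$ do, so the last three equations delete an
argument that is never selected.

A \emph{canonical form} is a program
$r_1\cdot d_1\myor\cdots\myor r_n\cdot d_n$, taken up to bracketing, where
$n\geq1$, the $r_i$ are constants, and the $d_i$ are distinct constants. Every
program of base type is provably equal to one. To see this, unfold its tree,
move the rewards to the leaves, and remove repetitions using the last three
equations.

\begin{thm}[Completeness]\label{thm:comp}
Let $M,N:b$ be provably equal to canonical forms $A,B$. Then
\[
A=B \iff {}\vdash M=N \iff \den{M}=\den{N} \iff M\approx N .
\]
\end{thm}
\begin{proof}
The implications from left to right have been established. Suppose that
$M\approx N$. Here
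$T(h)(\kappa_\gamma\tuple{r,x})=\tuple{r+\gamma(x),h(x)}$, and as $h$ varies
these pairs determine $x$ and then $r$. So Lemma~\ref{lem:test} and soundness
give $\den{A}\gamma=\den{B}\gamma$ for every definable $\gamma$.

Let $A$ have entries $r_i\cdot d_i$, and choose reward constants $l<m$. For a
nonempty set $J$ of indices, define
\[
\gamma_J(d_i)=\sum_{j\neq i}r_j+
\begin{cases} m & \text{if } i\in J,\\ l & \text{otherwise,}\end{cases}
\]
with $\gamma_J$ zero elsewhere. This is definable, and $r_i+\gamma_J(d_i)$ is
greatest exactly when $i\in J$. Taking $J=\{i\}$ gives
$\den{B}\gamma_J=\den{A}\gamma_J=\tuple{r_i,d_i}$, so $r_i\cdot d_i$ is an
entry of $B$. By symmetry, $A$ and $B$ have the same entries. Taking
$J=\{i,j\}$, each of $A$ and $B$ returns whichever of these two entries it
lists first. So they list their entries in the same order, and $A=B$.
\end{proof}

The theorem remains true for any sound proof system that proves the equations
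above. The extension of Moggi's calculus used in~\cite{AP23} is one such
system, and for it the statement is Theorem~4.10 of that paper.

\section{Conclusion}

Beyond termination and substitution, selection adequacy rests on two facts.
Sequencing preserves scores, so transitions respect denotations. Building a
strategy from its parts preserves the relation of beating, so the best strategy
makes the same choices as the denotational semantics. Neither fact depends on
whether probability is present or on which auxiliary monad is used.

The argument does depend on finiteness, both for the induction and for the
existence of a best strategy, so it does not cover general recursion. We have
also not addressed two questions left open in~\cite{AP23}: full abstraction at
higher types, and equational completeness in the presence of probability.

\end{document}
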